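# Charge order and the phase boundary of the one-dimensional Holstein model of spinless fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the half-filled Holstein chain of spinless fermions with quantum phonons has a charge-density-wave phase for every ratio of hopping $t$ to phonon frequency $\omega$. The proof gives upper bounds on the critical coupling, $g_c^2\le[1+o(1)]\,\pi t\omega/\ln(t/\omega)$ in the adiabatic limit and $g_c^2\le[1+o(1)]\,\omega^2\ln(\omega/t)$ in the anti-adiabatic limit. Both match the predicted phase boundary, including the leading constant. A separate, perturbative derivation gives the next adiabatic term. It places the transition where the mean-field gap is proportional to the softened phonon frequency rather than the bare one.

---

A half-filled chain coupled to a classical lattice dimerizes however weak the coupling. In many quasi-one-dimensional conductors the zero-point motion is comparable to the distortion, so one must ask when the charge-density wave (CDW) survives it. The spinless Holstein model is the simplest setting for this question [1]. Bursill, McKenzie and Hamer located its phase boundary for $0.05\le t/\omega\le20$ with the density matrix renormalization group (DMRG) [2], and further numerical [3] and functional renormalization group [4] studies followed. The two asymptotic regimes have been described by strong coupling theory [1] and by a two-cutoff renormalization scheme [5].

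Much less has been proved. Order is known for classical phonons [6], for dispersive quantum phonons in two and three dimensions [7], and for chains with an added long-range repulsion [8]. Benfatto, Gallavotti and Lebowitz showed that the quantum chain is disordered at small coupling and left open whether it ever orders [9]. We know of no later proof that it does.

In this Letter we give such a proof. The Hamiltonian is

$$H=-t\sum_x(c_x^\dagger c_{x+1}+{\rm h.c.})+\omega\sum_x(a_x^\dagger a_x+\tfrac12)-g\sum_x(n_x-\tfrac12)(a_x+a_x^\dagger),\tag1$$

with $N/2$ fermions on an antiperiodic ring of $N$ sites, $N$ a multiple of four. We write

$$\alpha=\frac{g^2}{\omega^2},\qquad\lambda=\frac1L=\frac{g^2}{\pi t\omega},\qquad\Delta=8te^{-L},\qquad\nu=\sqrt\lambda\,\omega .$$

At small $\lambda$, $\Delta$ is the mean-field gap and $\nu$ is the softened phonon frequency. The staggered variables are $\sigma_x=(-1)^x(2n_x-1)$ and $m_x=(-1)^xg(a_x+a_x^\dagger)$. We call the ground state *ordered* if $S_N=\langle(N^{-1}\sum_x\sigma_x)^2\rangle$ stays bounded away from zero as $N\to\infty$ through the multiples of some fixed integer.

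**Theorem.** *There is a constant $C_0$, and for each $\eta>0$ a constant $C_\eta$, such that the ground state is ordered if either*

$$t\ge C_0\omega\quad\text{and}\quad\frac{\pi t\omega}{g^2}\le\ln\frac t\omega-\frac12\ln\ln\frac t\omega-C_0,\tag2$$

*or*

$$\frac{g^2}{\omega^2}\ge\max\Big\{C_\eta,\;C_\eta\frac t\omega,\;(1+\eta)\ln\frac\omega t\Big\}.\tag3$$

Together with Ref. [9], this establishes a quantum phase transition at every $t/\omega$. To leading order, (2) reaches the curve $\Delta=\omega$ of Refs. [2,5], and (3) reaches the strong coupling curve $\alpha\simeq\ln(\omega/t)$.

The adiabatic case is the harder one. Near the boundary the condensation energy per site, of order $\Delta^2/t$, is far smaller than the zero-point energy $\omega/2$, which must therefore cancel almost exactly between upper and lower bounds. We use a Peierls argument based on reflection positivity [10,11], and control the fluctuations with a bound on a regularized fermion determinant, in the spirit of constructive Yukawa theory [12]. Below, $C$ and $c$ are positive constants that may change from line to line.

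We begin with the Peierls argument. After a Jordan–Wigner transformation and a spin flip on odd sites, the hopping is $-t(\sigma_x^+\sigma_{x+1}^++\sigma_x^-\sigma_{x+1}^-)$ and the coupling is $-\frac12m_x\sigma_x$. Hence ${\rm Tr}\,e^{-\beta H}$ defines a positive measure on periodic paths $(m(\tau),\sigma(\tau))$. It is reflection positive in time because $H$ is real and symmetric. It is reflection positive across bonds because the terms crossing the mirror have the form $-tA\otimes A$ with $A$ real. The half-filling projector preserves this property: it equates $\sum(-1)^x\sigma_x$ on one half with its mirror image, and so has the form $\sum_yP_y\otimes P_y$. We always take $\beta\to\infty$ first.

Tile space-time by $\mathcal N$ rectangles, an even number in each direction. Say that an event has *rate* $p$ if its probability of occurring in any $n$ given rectangles is at most $p^n$. The chessboard estimate [11] states that a reflection-symmetric event has rate $P_{\rm all}^{1/\mathcal N}$, where $P_{\rm all}$ is its probability of occurring in every rectangle.

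Take rectangles of duration $T$ over cells of $2\ell$ sites. Let $U=\sum U_{\rm cell}$ be a sum of identical, reflection-symmetric functions of the cell variables, and let $E$ denote the ground-state energy. Chebyshev's inequality for $e^{-\int U}$ shows that if $E(H+U)\ge E(H)+\gamma N$, then

$$\text{the event }\int U_{\rm cell}\,d\tau\le y\ \text{ has rate }\ e^{\,y-2\ell T\gamma}.\tag4$$

Now label the vertices of a space-time grid by $+$, $-$ or $0$. Call a plaquette *bad* unless its corners are all $+$ or all $-$. Suppose each bad plaquette forces a nearby event of rate $p$, drawn from a bounded number of types and shifted tilings. Then $n$ given plaquettes are all bad with probability at most $(Cp^c)^n$, since a fixed fraction of the events share a type and a tiling.

If two equal-time vertices do not carry the same non-zero label, either one of them touches a bad plaquette, or a loop of $n$ bad plaquettes passes within distance $n$ of one of them. This includes loops winding round the torus. There are at most $Cn^24^n$ such loops. For small $p$, therefore,

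$${\rm Prob}(\text{labels not equal and non-zero})\le Cp^c,\tag5$$

uniformly in the separation.

We first treat weak coupling, $L\ge L_0$ with $L_0$ a large constant. Set $2t=1$, so that $\Delta=4e^{-L}$. Condition (2) makes $\Delta/(\omega\sqrt L)=\Delta/(\nu L)$ as large as we wish. The phonon kinetic energy is $\mathcal T=-\frac\pi2\nu^2\sum_x\partial_{m_x}^2$. The fermions see the matrix $h(m)=h_0+V$, where $h_0$ has dispersion $-\cos k$ and $V_{xx}=-(-1)^xm_x$. Thus

$$H\ge\mathcal T+\mathcal E(m),\qquad\mathcal E(m)=\frac L{2\pi}\|m\|^2-\frac12{\rm tr}|h(m)|.\tag6$$

Let $\Phi_j$ be the average of $m$ over the $j$th block of $\ell=\lfloor1/(\kappa\Delta)\rfloor$ sites. For a cell of two blocks put

$$u=\tfrac12(\Phi_j+\Phi_{j+1}),\qquad w=\tfrac12(\Phi_j-\Phi_{j+1}),\qquad U_{\rm cell}=2\ell M(u^2-2w^2).$$

We shall show that, for suitable absolute constants $M$ and $\kappa$,

$$E(H+U)\ge E(H)+N\Delta^2/30.\tag7$$

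Momentum sums will be replaced by integrals. The errors vanish as $N\to\infty$ and are absorbed in the margins of the inequalities. Matrix norms $\|\cdot\|_q$ are Schatten norms.

To bound $E(H+U)$ from below, start from

$$\tfrac12{\rm tr}|h|=\frac1\pi\int_0^\infty\big[\ln|\det(h-i\Omega)|-N\ln\Omega\big]d\Omega .$$

Replacing $\Omega$ by $W=\max(\Omega,\Delta/2)$ in the determinant increases the right side. At $m=0$ the increase is at most $N\Delta^2/8\pi$.

Put $G=(h_0-iW)^{-1}$ and $K(m)=G^{1/2}VG^{1/2}$, with eigenvalues $\mu_j$. Particle-hole symmetry gives $|\det(1+K)|=|\det(1-K)|$, so $\ln|\det(1+K)|=\frac12\sum_j\ln|1-\mu_j^2|$. Separating the quadratic term,

$$\mathcal E(m)\ge\mathcal E(0)-\frac{N\Delta^2}{8\pi}+\frac L{2\pi}\|m\|^2-\frac12(m,\chi m)-R(m),\tag8$$

where

$$(m,\chi m)=-\frac1\pi\int_0^\infty{\rm tr}K^2\,d\Omega,\qquad R=\frac1{2\pi}\int_0^\infty\sum_j\varphi(\mu_j)\,d\Omega,$$

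and $\varphi(\mu)=\ln|1-\mu^2|+{\rm Re}\,\mu^2$. The form $-{\rm tr}K^2$ has kernel and Fourier multiplier

$$\chi_{W,xy}=\frac{e^{-2|x-y|\,{\rm arsinh}W}}{1+W^2},\qquad\chi_W(p)=\frac W{\sqrt{1+W^2}\,[W^2+\sin^2(p/2)]}.\tag9$$

In particular $\chi(p)\le C$ for $|p|\ge\pi/2$.

We also need the form $(m,\chi_am)=\pi^{-1}\int_0^\infty\|K\|_2^2\,d\Omega$, which satisfies $\chi_a\ge\chi$. With $s=\max(|\sin p|,\Delta)$,

$$\pi\chi_a(p)=\int_0^\infty d\Omega\int\frac{dk}{2\pi}|G(k)||G(k+p)|\le\ln\frac1s+C.\tag{10}$$

Indeed, for $\Omega>s$ Cauchy–Schwarz bounds the $k$ integral by $1/(\Omega\sqrt{1+\Omega^2})$. For $\Omega<s$ it is at most $Cs^{-1}\ln(2s/\Omega)$, because $W\ge\Delta/2$ and $|\cos k|+|\cos(k+p)|\ge|\sin p|$.

The central estimate is that, for all $m'$ and $m''$,

$$R(m'+m'')\le C\int_0^\infty\|K(m')\|_4^4\,d\Omega+\frac38\big(m'',(\chi_a-\chi)m''\big)+C_1\|m''\|^2.\tag{11}$$

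It is quartic in $m'$, which will be a typical fluctuation, but only quadratic in $m''$, which may be large.

To prove it, let $\psi(r)=\ln(1+r^4)$. We have both $\varphi(\mu)\le|\mu|^4/2$ and $\varphi(\mu)\le\ln(1+|\mu|^2)+({\rm Re}\,\mu)^2$. Therefore

$$\varphi(\mu)\le\psi(|\mu|)+({\rm Re}\,\mu)^2\,1_{|\mu|>1}.$$

Write $K=K'+K''$ and ${\rm Re}K=\frac12(K+K^\dagger)$. Let $P$ project on the Schur vectors of the $n$ eigenvalues with $|\mu_j|>1$. Then

$$\sum_{|\mu_j|>1}({\rm Re}\,\mu_j)^2\le\|P({\rm Re}K)P\|_2^2\le\tfrac32\|{\rm Re}K''\|_2^2+3\sqrt n\,\|K'\|_4^2.$$

Since $\|{\rm Re}K''\|_2^2=\frac12(\|K''\|_2^2+{\rm tr}K''^2)$, the first term yields the middle term of (11). The second is at most $\frac32(n+\|K'\|_4^4)$, and $n\le\sum_j\psi(|\mu_j|)/\ln2$.

The function $\psi(e^y)$ is convex and increasing. The inequalities of Weyl and Ky Fan for singular values $s_j$ [13] therefore give

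$$\sum_j\psi(|\mu_j|)\le\sum_j\psi(s_j(K))\le16\|K'\|_4^4+\sum_j\psi(2s_j(K'')).$$

The $s_j(K'')$ are the absolute eigenvalues of $|G|^{1/2}V''|G|^{1/2}$, and $|G|\le\sqrt2(|h_0|+\Omega)^{-1}$. By the Birman–Schwinger principle,

$$\int_0^\infty\#\{j:s_j(K'')>r\}\,d\Omega\le2\,{\rm tr}\big(|h_0|-\sqrt2|V''|/r\big)_-\le C\|m''\|^2/r^2.$$

The last step is a Lieb–Thirring bound, which follows by Rumin's argument [14]. The spectral projector of $|h_0|$ on $[0,e]$ has diagonal at most $Ce$. Hence any matrix $0\le\varrho\le1$ obeys

$${\rm tr}|h_0|\varrho\ge\sum_x\int_0^\infty(\sqrt{\varrho_{xx}}-\sqrt{Ce})_+^2\,de=c\sum_x\varrho_{xx}^2,$$

and one completes the square in $\varrho_{xx}$. Since $\int_0^\infty\psi'(r)r^{-2}dr$ is finite, (11) follows.

We now fix $M$ and $\kappa$. Define

$$Q(m)=\frac L{2\pi}\|m\|^2-\frac12(m,\chi m)+U(m),\qquad l_p=\ln\max(1,|p|/\Delta).$$

Treating $|p|\le\pi/2$ and $|p|>\pi/2$ separately, (9) and (10) give $L-\frac\pi4\chi-\frac{3\pi}4\chi_a\ge\frac14l_p-C$. Thus

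$$Q(m)-\frac38\big(m,(\chi_a-\chi)m\big)\ge\sum_p\Big(\frac{l_p}{8\pi}-C_2\Big)|m_p|^2+U(m).$$

Let $\Pi$ average over cells, so that $U\ge M(\|m\|^2-3\|(1-\Pi)m\|^2)$. Let $m_>$ be the part of $m$ with $|p|>1/(4\ell)$. The Poincaré inequality gives $\|(1-\Pi)m\|\le\frac14\|m\|+\|m_>\|$, whence $U\ge M(\frac12\|m\|^2-6\|m_>\|^2)$.

Choose $M=2(C_1+C_2+1)$ and $\ln(\kappa/4)=96\pi M$. Take $L_0$ large enough that $\ell\ge1$ and that $H+U$ is confining. Then

$$R(m'+m'')\le C\int_0^\infty\|K(m')\|_4^4\,d\Omega+Q(m''),\qquad Q(m)\ge c\sum_p(1+l_p)|m_p|^2.\tag{12}$$

Let $E_Q$ be the ground-state energy of the harmonic operator $\mathcal T+Q$, and $\langle\cdot\rangle_Q$ its ground-state average. By (12) and operator monotonicity of the square root, its covariance is at most the multiplier $C\nu(1+l_p)^{-1/2}$.

We use Talagrand's inequality in its dual form [15]: if a Gaussian measure has action $\mathcal S$, and $\Psi(m'+m'')\le\Theta(m')+\mathcal S(m'')$ for all $m',m''$, then $\ln\langle e^\Psi\rangle\le\langle\Theta\rangle$. Apply it to the path measure of $\mathcal T+Q$, whose action is at least $\int Q\,d\tau$, with $\Psi=\int R\,d\tau$. As $\beta\to\infty$ this gives

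$$E(\mathcal T+Q-R)\ge E_Q-C\int_0^\infty\langle\|K\|_4^4\rangle_Q\,d\Omega .$$

With $B=|G|^{1/2}V|G|^{1/2}$, Wick's theorem and Cauchy–Schwarz give $\langle\|K\|_4^4\rangle_Q\le3\,{\rm tr}(\langle B^2\rangle_Q^2)$. The covariance bound and the rearrangement inequality give

$$\langle V|G|V\rangle_Q\le C\nu\int_0^\pi\frac{dp}{(p+\Delta)\sqrt{1+l_p}}\le C\nu\sqrt L=C\omega .$$

Finally $\int_0^\infty{\rm tr}|G|^2d\Omega\le CNL$. Combining these with (6) and (8),

$$E(H+U)\ge\mathcal E(0)+E_Q-N\Big(\frac{\Delta^2}{8\pi}+C\omega^2L\Big).\tag{13}$$

We next bound $E(H)$ from above, using the same Gaussian so that $E_Q$ cancels. Write $m_x=\Delta+\xi_x$. Let $P_\pm$ project on the two bands of $h(\Delta)$, and let $\varepsilon=|h(\Delta)|$. Define the real matrix $f(\xi)$ by

$$\varepsilon f+f\varepsilon=-P_+V(\xi)P_- .$$

The trial state is the ground state of $\mathcal T+Q$ in the variable $\xi$, multiplied by the Slater determinant of the lower band rotated by $e^{f-f^T}$.

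Write $f=\sum_j\theta_ju_jv_j^T$ in singular form, and put $e_j=(u_j,\varepsilon u_j)+(v_j,\varepsilon v_j)$. The occupied orbitals are $v_j\cos\theta_j+u_j\sin\theta_j$. Apart from terms odd in $\xi$, which average to zero, the fermion energy changes by

$$\sum_je_j(\sin^2\theta_j-\theta_j\sin2\theta_j)\le-\tfrac12(\xi,\chi_\Delta\xi)+\tfrac43{\rm tr}\,\varepsilon\big[(ff^T)^2+(f^Tf)^2\big].\tag{14}$$

Here $\chi_\Delta$ is the static susceptibility of $h(\Delta)$. The state is real, and its derivative along $\xi_x$ involves a rotation with generator of Hilbert–Schmidt norm at most $\sqrt2\|\partial_xf\|_2$. The dependence of the determinant on $\xi$ therefore adds at most $\frac\pi2\nu^2\sum_x\|\partial_xf\|_2^2$ to the kinetic energy.

The Bloch functions have squared modulus at most $2/N$, and the covariance of $\xi$ is at most $C\nu$. Evaluating the sums in the Bloch basis gives

$$\sum_x\|\partial_xf\|_2^2\le CNL,\qquad\langle ff^T\rangle_Q,\ \langle f^Tf\rangle_Q\le\frac{C\nu}\varepsilon,\qquad\langle f^T\varepsilon f\rangle_Q,\ \langle f\varepsilon f^T\rangle_Q\le C\nu L.$$

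Put $X=\langle ff^T\rangle_Q$. Wick's theorem, with Cauchy–Schwarz for the crossed pairing, yields

$$\langle{\rm tr}\,\varepsilon(ff^T)^2\rangle_Q\le\|\varepsilon^{1/2}X\varepsilon^{1/2}\|_\infty\,{\rm tr}X+2\,{\rm tr}\big[\langle f^T\varepsilon f\rangle_Q\langle f^Tf\rangle_Q\big]\le CN\nu^2L^2 .$$

The other quartic term obeys the same bound, and $\nu^2L^2=\omega^2L$.

It remains to compare the quadratic terms with $Q$. The negative part of $U$ has rank $N/2\ell$, so $-\langle U\rangle_Q\le CN\nu\Delta$. From $(h(\Delta)-i\Omega)^{-1}=(h(\Delta)+i\Omega)(h_0^2+\Omega^2+\Delta^2)^{-1}$ one finds

$$\chi_{\Delta,xy}=\frac1\pi\int_0^\infty\chi_{W,xy}\Big[1-\frac{\Delta^2}{W^2}\big(1+(-1)^{x-y}\big)\Big]d\Omega,\qquad\text{now with }W^2=\Omega^2+\Delta^2.\tag{15}$$

Hence $\chi_\Delta(p)\le\pi^{-1}\int_\Delta^\infty\chi_W(p)\,dW\le\chi(p)$. Also $\chi_{xx}\le\frac12$ and $\chi_{\Delta,xx}\ge\frac12-C\Delta$. It follows that $\langle(\xi,(\chi-\chi_\Delta)\xi)\rangle_Q\le CN\nu\Delta$.

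The mean-field energy is $\mathcal E(\Delta)=\mathcal E(0)-N\Delta^2/4\pi+O(N\Delta^4L)$. Altogether,

$$E(H)\le\mathcal E(0)+E_Q-N\Big[\frac{\Delta^2}{4\pi}-C(\omega^2L+\nu\Delta+\Delta^4L)\Big].\tag{16}$$

Since $1/8\pi>1/30$, (13) and (16) prove (7) for large $L_0$ and $C_0$.

To deduce order, take $T=1/\nu$ and $b^2=\Delta^2/(300M)$. Label the vertex $(j,n)$ by the sign of $\Phi_j(nT)$ if $|\Phi_j(nT)|>b$, and by $0$ otherwise. For a plaquette define

$$D=\frac1T\int d\tau\sum_{\text{corners }(j,n)}[\Phi_j(\tau)-\Phi_j(nT)]^2 .$$

A bad plaquette has a corner value at most $b$ and a corner value at least $-b$. Thus $|u(\tau)|\le|w(\tau)|+b+\max|\Phi_j(\tau)-\Phi_j(nT)|$. If $D\le b^2/16$, this implies $\int U_{\rm cell}\,d\tau\le10\ell Mb^2T$. By (4) and (7), that event has rate $e^{-\ell T\Delta^2/30}$.

Large $D$ is controlled by Gaussian domination in time [16]. In the Trotter formula, multiplying a heat kernel of $\mathcal T$ by the exponential of a linear function of the increment produces the Brownian generating function times a unitary translation. Hölder's inequality for traces removes the translations. So exponential moments of increments are bounded by those of independent Brownian motions of variance $\pi\nu^2\tau$ per site. Gaussian linearization extends this to positive quadratic forms. The Brownian mean of $D$ is $\bar D=2\pi\nu/\ell$, and the Brownian mean of $e^{D/4\bar D}$ is at most $e^{1/2}$. Consequently

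$$D>b^2/16\quad\text{has rate}\quad\exp\Big(\frac12-\frac{b^2\ell}{128\pi\nu}\Big).\tag{17}$$

Both rates are at most $Ce^{-c\Delta/\nu}$. Since $\Delta/\nu$ is a large multiple of $L$, the probability in (5) is at most $\Delta^5$.

Given the spin paths, the $m_x(0)$ are independent Gaussians with variance $g^2$ and mean $\frac12g^2\int e^{-\omega|\tau|}\sigma_x(\tau)d\tau$. So $\langle\Phi_j^4\rangle\le C$, and Cauchy–Schwarz gives $\langle\Phi_i\Phi_j\rangle\ge b^2/2$ for all $i,j$. The same representation and Jensen's inequality give

$$S_N\ge(\omega/g^2)^2\,(b^2/2-g^2/N).\tag{18}$$

The ground state is ordered, with an amplitude that is at least a fixed fraction of the mean-field value.

Intermediate couplings, $1/L_0\le\lambda\le\lambda_1$ with $\lambda_1$ fixed, need only a quantitative form of the classical argument [6]. Let $\varepsilon=(h_0^2+m_0^2)^{1/2}$, where $m_0>0$ solves the gap equation $(\varepsilon^{-1})_{xx}=2L/\pi$. With $Y=|h(m)|-\varepsilon$, expanding the square gives the identity

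$$\mathcal E(m)=\mathcal E(m_0)+\tfrac14{\rm tr}\,\varepsilon^{-1}Y^2 .$$

The matrix $h^2-\varepsilon^2=\varepsilon Y+Y\varepsilon+Y^2$ has diagonal entries $m_x^2-m_0^2$ and nearest-neighbor entries $\pm\frac12(m_x-m_{x+1})$. Call a two-site cell *near* if both fields lie within $m_0/4$ of $m_0$, or both within $m_0/4$ of $-m_0$. In any other cell the two columns of $Y$ cannot both be small. Such a cell therefore costs at least some $c_0>0$, uniformly in this range of $\lambda$.

Take $\ell=1$, $b=m_0/2$, $T=1/\nu$ and $U_{\rm cell}=c_01_{\rm near}$. Then $E(H+U)\ge\mathcal E(m_0)+c_0N/2$, while a coherent state gives $E(H)\le\mathcal E(m_0)+N\omega/2$. A bad plaquette with $D\le b^2/16$ is near for at most a quarter of the time. The rates (4) and (17) thus vanish as $\omega\to0$, and (18) follows as before. For $\lambda_1$ large and $t\ge\omega$, the remaining range $\lambda\ge\lambda_1$ is contained in (3).

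We turn to strong coupling, condition (3). Here a change of sign is a polaron tunneling event, and (17) is too weak. Restore general $t$, put $J=t^2/(2\alpha\omega)$, and measure energies from $N(\omega/2-\alpha\omega/4)$. Fix $0<\delta\le1/100$ with $(1-\delta)^2(1+\eta)>1$. For any prescribed $\Gamma\ge100$, taking $C_\eta$ large ensures that

$$\Gamma e^{-(1-\delta)^2\alpha}\le t/(2\alpha\omega).\tag{19}$$

Integrating out the phonons gives a factor $t$ for each hop and a factor $e^{-I(\sigma_x)}$ for each site, where

$$I(\sigma)=\frac{g^2}8\iint e^{-\omega|\tau-\tau'|}[1-\sigma(\tau)\sigma(\tau')]\,d\tau\,d\tau'=\frac{\alpha\omega}4\int d^2\,d\tau .$$

Here $d=1-\sigma z$ and $\dot z=\omega(\sigma-z)$, and the second form follows by Fourier transformation. Between flips $\dot d=-\omega d$, and a flip sends $d$ to $2-d$. We may start from $z(0)=\sigma(0)$, since this changes $I$ by an amount bounded uniformly in $\beta$.

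Record which of the two zones $\pm z\ge1-\delta$ was visited last, and call a change of zone a *switch*. For a single spin with flip amplitude $t'=t$ or $2t$, we claim that

$$\sum_{\rm paths}t'^{\,\#{\rm flips}}e^{-(2-\delta)I}\Big(\frac\Gamma2\Big)^{\#{\rm switches}}\le{\rm const}\cdot e^{\beta E'},\qquad E'=\frac{t'^2}{2\alpha\omega(1-\delta)^3}+\Gamma t'e^{-(1-\delta)^2\alpha}.\tag{20}$$

The proof uses a supersolution. Put $\alpha'=(1-\delta)\alpha$ and

$$A(d)=e^{-\alpha'd^2/4},\qquad k(d)=\frac{t'}{(1-\delta)\alpha'\omega\max(d,\delta)},\qquad F=\rho_\sigma A(d)+\rho_{-\sigma}k(d)A(2-d),$$

where $\rho=1$ for the sign of the last zone and $\rho=\Gamma$ for the other sign. Between switches, the generator of the path sum maps $F$ to

$$\rho_{-\sigma}A(2-d)\big[t'-\omega d(\alpha'k+\partial_dk)\big]+t'k(2-d)\rho_\sigma A(d)-\tfrac14\delta\alpha\omega d^2F .$$

For $d>\delta$ the bracket is non-positive once $\alpha'\delta^2\ge1$, and the last term outweighs the second once $\alpha\omega/t$ is large. For $d\le\delta$ the bracket is at most $t'$, and $A(2-d)\le e^{-(1-\delta)^2\alpha}A(d)$. In both cases the expression is at most $E'F$.

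At a switch, (19) shows that the coefficient of $\rho$ for the abandoned zone is at most $1/\Gamma$ times that for the new zone. So $F$ drops by a factor of at least $\Gamma/2$. As $F$ is bounded above and below by positive constants, (20) follows. Taking $\rho\equiv1$ gives the same bound without the switch factor and with $\Gamma$ replaced by $1$.

Let $\bar\sigma$ be the average of $\sigma_x$ over $[nT,(n+2)T]$, with $T$ chosen below. Label $(x,n)$ by the sign of $\bar\sigma$ if $|\bar\sigma|>19/20$, and by $0$ otherwise. Consecutive intervals overlap and so cannot carry opposite signs. Every bad plaquette therefore contains a label $0$ or two spatial neighbors with opposite signs.

To bound the rate of the label $0$, use

$$\prod_xe^{-I(\sigma_x)}\le\tfrac12\prod_{x\ \rm even}e^{-2I(\sigma_x)}+\tfrac12\prod_{x\ \rm odd}e^{-2I(\sigma_x)} .$$

Each hop involves one site of each sublattice. Dropping the Pauli constraint therefore factorizes either term into $N/2$ single-spin sums with $t'=2t$, for which $E'\le7J$. In an interval labeled $0$, each spin value is held for a time at least $T/20$. Either a switch occurs, or $z$ misses one zone and $d>\delta$ for that long. The full partition function is at least $1$, so (20) and the chessboard estimate give the rate

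$$\Big[e^{14JT}\max\big(2/\Gamma,\;e^{-\delta^3\alpha\omega T/80}\big)\Big]^{1/2}.\tag{21}$$

For opposite neighbors, apply (4) with $\ell=1$, duration $2T$ and $U_{\rm cell}=5J\,1_{\sigma_x=\sigma_{x+1}}$. The on-site energy is $\omega\tilde a_x^\dagger\tilde a_x\ge0$, where $\tilde a_x=a_x-(g/\omega)(n_x-\frac12)$. Assign a share $r=\frac14$ of it to the bond inside the cell and $r=\frac34$ to the bond between cells.

Each resulting bond Hamiltonian conserves $\sigma_x\sigma_{x+1}$ and is non-negative when $\sigma_x\ne\sigma_{x+1}$. When $\sigma_x=\sigma_{x+1}$ it is the single-spin problem with weight $e^{-2I}$, $t'=t$ and $\omega$ replaced by $r\omega$ at fixed $\alpha$. The $\rho\equiv1$ form of (20) bounds its energy below by $-J/[r(1-\delta)^3]-J/\Gamma$. This is at least $-5J$ for $r=\frac14$ and at least $-1.4J$ for $r=\frac34$. Hence $E(H+U)\ge-0.7JN$.

The mean-field state with $m_x=\alpha\omega$ gives $E(H)\le-0.9JN$ when $\alpha\omega/t$ is large. Opposite labels imply $\int U_{\rm cell}\,d\tau\le JT/2$, which by (4) has rate $e^{-0.3JT}$.

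Choose $JT$ large, then $\Gamma$, then $C_\eta$. Since $\alpha\omega T=2JT(\alpha\omega/t)^2$, both rates become as small as we wish. Then (5) gives $\langle\bar\sigma_x\bar\sigma_y\rangle\ge\frac12$, and Jensen's inequality gives $S_N\ge\frac12$. This completes the proof of the theorem. ∎

Finally, we derive the next term of the adiabatic phase boundary. This part uses renormalized perturbation theory and is not a rigorous proof. The frequency $\nu$ is familiar from one-loop calculations [17,18]. A scaling argument for the spinful chain was given in Ref. [19], where the boundary is expressed through the bare frequency, as in Refs. [2,5].

Set $2t=1$ again. Summing fermion bubbles gives the propagator of $m$ at small momentum,

$$\mathcal D(p,\Omega)=\frac\pi{\Omega^2/\nu^2+\ln(\sqrt{p^2+\Omega^2}/\Delta)},$$

which contains only $\nu$ and $\Delta$. For the forward-scattering phonons the logarithm is replaced by $L$, so they decouple as $L\to\infty$ at fixed $\nu/\Delta$.

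Higher orders do not bring back the bandwidth. Consider an irreducible diagram with $n_m$ external phonon legs, $n_f$ external fermion legs and $r$ independent internal phonon frequencies. At a scale $\Lambda\gg\nu$, each such frequency integral supplies a factor $\nu$ instead of $\Lambda$. The degree of divergence is therefore $2-n_m-n_f/2-r$. Terms odd in $m$ vanish by symmetry. Apart from the vacuum energy and the bubble already summed, only the $r=1$ fermion self-energy could diverge. Its divergent part would be a chemical potential or a mass, which particle-hole and translation symmetry forbid. Order by order, the limiting theory thus depends on $\nu/\Delta$ alone.

For $\nu\gg\Delta$ the interaction is at most about $\pi/\ln(\nu/\Delta)$ above the scale $\nu$, and is instantaneous below it. Weakly interacting spinless fermions form a Luttinger liquid.

For $\nu\ll\Delta$ the phonon frequencies about a uniform field $m$ follow from (15). The energy per site is, up to a constant,

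$$\frac{m^2}{2\pi}\Big(\ln\frac m\Delta-\frac12\Big)+\frac\nu2\int\frac{dp}{2\pi}\sqrt{\ln\frac m\Delta+\theta\coth\theta},\qquad p=2m\sinh\theta .$$

To first order in $\nu$ its minimum lies at

$$m=\Delta-\frac\nu4\int_0^\infty\sqrt{\frac y{\sinh y}}\,dy\approx\Delta-0.96\,\nu .$$

On the curve $\Delta=\omega$ the relative correction is $0.96\sqrt\lambda$, which tends to zero. That curve therefore ends up deep inside the CDW phase. The transition lies instead at $\Delta=A_*\nu$, with $A_*$ a pure number, so that

$$\frac{\pi t\omega}{g_c^2}=\ln\frac t\omega+\frac12\ln\ln\frac t\omega+\ln\frac8{A_*}+o(1).\tag{22}$$

Table I shows that the published DMRG points are consistent with a constant $\Delta/\nu$, whereas $\Delta/\omega$ drifts. They suggest $A_*\approx3$. Since $\lambda\gtrsim0.25$ for these points, they are not a sharp test of the limit.

**TABLE I.** The two criteria evaluated at the critical couplings of Ref. [2].

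| $t/\omega$ | 1 | 5 | 10 |
|---|---|---|---|
| $g_c/\omega$ | 1.61(1) | 2.21(3) | 2.79(5) |
| $\Delta/\omega$ | 2.38(4) | 1.60(14) | 1.4(2) |
| $\Delta/\nu$ | 2.62(2) | 2.9(2) | 2.8(4) |

In conclusion, we have proved that the spinless Holstein chain orders at every $t/\omega$, in a region that reaches the predicted boundary to leading order in both limits. Perturbation theory further replaces the criterion $\Delta\sim\omega$ by $\Delta\sim\sqrt\lambda\,\omega$. The constants in the theorem are large, so it does not refine the numerical boundary at moderate $t/\omega$. Three problems remain: 1) proving matching lower bounds on $g_c$; 2) closing the $\ln\ln$ gap between (2) and (22) rigorously; and 3) determining $A_*$ accurately.

---

[1] J. E. Hirsch and E. Fradkin, Phys. Rev. B **27**, 4302 (1983).

[2] R. J. Bursill, R. H. McKenzie and C. J. Hamer, Phys. Rev. Lett. **80**, 5607 (1998).

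[3] M. Hohenadler *et al.*, Phys. Rev. B **73**, 245120 (2006); S. Ejima and H. Fehske, Europhys. Lett. **87**, 27001 (2009).

[4] H. Bakrim and C. Bourbonnais, Phys. Rev. B **76**, 195115 (2007).

[5] L. G. Caron and C. Bourbonnais, Phys. Rev. B **29**, 4230 (1984).

[6] T. Kennedy and E. H. Lieb, Physica A **138**, 320 (1986); J. L. Lebowitz and N. Macris, J. Stat. Phys. **76**, 91 (1994).

[7] N. Macris and C.-A. Piguet, Phys. Rev. B **60**, 13484 (1999).

[8] T. Miyao, S. Okida and H. Tominaga, arXiv:2104.03530.

[9] G. Benfatto, G. Gallavotti and J. L. Lebowitz, Helv. Phys. Acta **68**, 312 (1995).

[10] J. Glimm, A. Jaffe and T. Spencer, Commun. Math. Phys. **45**, 203 (1975); J. Fröhlich and E. H. Lieb, *ibid.* **60**, 233 (1978).

[11] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[12] E. Seiler, Commun. Math. Phys. **42**, 163 (1975).

[13] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, Providence, 2005), Chap. 1.

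[14] M. Rumin, Duke Math. J. **160**, 567 (2011).

[15] M. Talagrand, Geom. Funct. Anal. **6**, 587 (1996); S. G. Bobkov and F. Götze, J. Funct. Anal. **163**, 1 (1999); for path space, D. Feyel and A. S. Üstünel, Probab. Theory Relat. Fields **128**, 347 (2004). A similar split into a typical field and a shift is used by N. Barashkov and M. Gubinelli, Duke Math. J. **169**, 3339 (2020).

[16] The argument follows F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).

[17] M. Nakahara and K. Maki, Phys. Rev. B **25**, 7789 (1982).

[18] C. Q. Wu, Q. F. Huang and X. Sun, Phys. Rev. B **52**, 15683 (1995).

[19] S. Zhao, Z. Han, I. Esterlis and S. A. Kivelson, arXiv:2209.05498.
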